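\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,microtype}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}
\setlist{itemsep=2pt,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\spn}{\operatorname{span}}
\title{A Short Construction of a Three-Generated Orthomodular\\
Lattice with No $\sigma$-Complete Extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a short proof of Higuchi's theorem that some countably infinite,
three-generated orthomodular lattice embeds into no $\sigma$-complete
orthomodular lattice. Like the original example, ours consists of sequences
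of subspaces of Euclidean spaces, taken up to eventual equality. Two
generators $p,q$ are spanned by alternate differences $e_n-e_{n+1}$ of basis
vectors, and the third by the two end vectors. A three-line lemma shows that
a supremum of the lines $\R e_0,\R e_1,\ldots$ in any orthomodular extension
would lie below $p\vee q$. This is impossible, since $p\vee q$ is the
hyperplane of vectors with coordinate sum zero. The argument needs no
Sasaki adjunction, commutant theory, or estimate on words of projections.
\end{abstract}

\section{Introduction}
Harding and Wang~\cite[Problems~1 and~2]{HardingWang} record the questions
whether each orthomodular lattice has a complete, or at least a
$\sigma$-complete, orthomodular extension. The embedding is only required
to be injective and to respect $0,1,\wedge,\vee,{}'$.
Higuchi~\cite[Theorem~1.1]{Higuchi} answered both questions in the negative.
We give a simpler proof of that theorem.

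\begin{theorem}[Main result; Higuchi]\label{thm:main}
There is a countably infinite orthomodular lattice $L$, with three explicit
generators, that cannot be embedded into a $\sigma$-complete orthomodular
lattice. In particular, it cannot be embedded into a complete one.
\end{theorem}

We also obtain the stronger local statement of~\cite{Higuchi}, now with an
orthogonal family as its witness. Namely, $L$ contains pairwise orthogonal
nonzero elements $t_0,t_1,\ldots$ such that a homomorphism $f$ from $L$ to
an orthomodular lattice sends $t_0$ to $0$ as soon as $\bigvee_n f(t_n)$
exists.

The guiding fact is that in $\ell^2$ the closed span of the differences
$e_n-e_{n+1}$ contains $e_0$, whereas in finite dimension it does not.
Sections~\ref{sec:finite} and~\ref{sec:obstruction} show that one countable
supremum forces the first behaviour, and Section~\ref{sec:source} builds a
lattice that retains the second. Only elementary linear algebra is assumed.
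Section~\ref{sec:literature} says which ideas come from~\cite{Higuchi} and
which steps have been removed.

\section{Definitions}
An \emph{orthomodular lattice} (OML) consists of a bounded lattice and a
complementation $x\mapsto x'$ that reverses order, has $x''=x$, and obeys
\begin{equation}\label{eq:om}
 x\le y\quad\Longrightarrow\quad y=x\vee(y\wedge x').
\end{equation}
Applying this law to $y'\le x'$ and complementing gives its dual,
\begin{equation}\label{eq:dual}
 x\le y\quad\Longrightarrow\quad x=y\wedge(y'\vee x).
\end{equation}
The axioms can be written as identities; in~\eqref{eq:om}, replace $y$ by
$x\vee y$. Hence products, quotients and subalgebras of OMLs are OMLs.
An OML is \emph{$\sigma$-complete} when all its countable subsets have
suprema, and \emph{complete} when all its subsets do. We work in ZFC, and
every lattice is a set.

\section{A finite lemma in an arbitrary OML}\label{sec:finite}

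\begin{lemma}\label{lem:finite}
Let $c,p,q$ be elements of an OML with $c\wedge p'\wedge q'=0$. If
$c\le(c\wedge s)\vee s'$ for both $s=p$ and $s=q$, then $c\le p\vee q$.
\end{lemma}
\begin{proof}
Put $b=(c\wedge p)\vee(c\wedge q)\le c$. For $s=p,q$,
law~\eqref{eq:dual} applied to $s'\le(c\wedge s)'$ gives
\[
 c\wedge b'\le(c\wedge s)'\wedge\bigl((c\wedge s)\vee s'\bigr)=s'.
\]
So $c\wedge b'\le c\wedge p'\wedge q'=0$, and~\eqref{eq:om} yields
$c=b\le p\vee q$.
\end{proof}

\section{A countable sequence obstruction}\label{sec:obstruction}
Given elements $p$ and $q$, write $s_n=p$ for even $n$ and $s_n=q$ for
odd $n$.

\begin{theorem}[Sequence obstruction]\label{thm:obstruction}
Let $p,q,a$ and $t_n,d_n$ $(n\ge0)$ be elements of an OML $L$ such that,
for all $n$,
\begin{gather}
 t_0\le q',\qquad t_n\le a',\label{eq:ends}\\
 a\vee p\vee q=1,\qquad t_0\wedge(p\vee q)=0,\label{eq:span}\\
 d_n\le s_n\wedge(t_n\vee t_{n+1}),\qquad
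 t_n\vee t_{n+1}\le d_n\vee s_n'.\label{eq:step}
\end{gather}
If $f$ is a homomorphism from $L$ to an OML in which
$c=\bigvee_n f(t_n)$ exists, then $f(t_0)=0$.
\end{theorem}
\begin{proof}
The relations \eqref{eq:ends}--\eqref{eq:step} are preserved by $f$, so we
work with the images and omit $f$ from the notation.
By~\eqref{eq:step} we have $d_n\le c\wedge s_n$, and therefore
\[
 t_n\vee t_{n+1}\le(c\wedge s_n)\vee s_n'.
\]
The pairs $\{n,n+1\}$ with $n$ even cover all indices, so
$c\le(c\wedge p)\vee p'$. The pairs with $n$ odd cover all indices
except $0$, and $t_0\le q'$, so $c\le(c\wedge q)\vee q'$.
Moreover $c\le a'$ by~\eqref{eq:ends}, whence
$c\wedge p'\wedge q'\le(a\vee p\vee q)'=0$.
Lemma~\ref{lem:finite} gives $t_0\le c\le p\vee q$, and so $t_0=0$
by~\eqref{eq:span}.
\end{proof}

\section{The explicit lattice}\label{sec:source}
\subsection{A cofinite quotient and three generators}
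For $N\ge1$, let $M_N$ be the OML of subspaces of the Euclidean space
$\R^{2N+1}$, whose standard basis we write as $e_0,\ldots,e_{2N}$.
Agreement at all but finitely many $N$ is a congruence on $\prod_N M_N$.
Let $M$ be the quotient OML. Subspaces $V_N\in M_N$, given for all large
$N$, determine an element $[V_N]$ of $M$. An equation or inequality holds
in $M$ exactly when it holds in $M_N$ for all large $N$.

Put $v_n=e_n-e_{n+1}$ for $0\le n<2N$. We define $L$ as the subalgebra of
$M$ generated by
\begin{align*}
 p&=[\spn(v_0,v_2,\ldots,v_{2N-2})],\\
 q&=[\spn(v_1,v_3,\ldots,v_{2N-1})],\\
 r&=[\spn(e_0,e_{2N})].
\end{align*}

\subsection{Coordinate and difference lines}
For each fixed $n\ge0$, consider the elements
\[
 a=[\R e_{2N}],\qquad t_n=[\R e_n],\qquad d_n=[\R v_n]
\]
of $M$.

\begin{lemma}\label{lem:lines}
These elements satisfy \eqref{eq:ends}--\eqref{eq:step} and belong to $L$.
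\end{lemma}
\begin{proof}
Fix $n$ and compute in any $M_N$ with $2N>n$. Then $e_n\perp e_{2N}$, so
$t_n\le a'$. The vector $e_0$ is orthogonal to every $v_i$ except $v_0$,
and $e_{2N}$ to every $v_i$ except $v_{2N-1}$. Hence
\begin{equation}\label{eq:start}
 t_0=r\wedge q',\qquad a=r\wedge p'.
\end{equation}
This proves~\eqref{eq:ends}.

The $v_i$ together span the hyperplane of vectors with coordinate sum zero.
It contains neither $e_{2N}$ nor $e_0$, which proves~\eqref{eq:span}.

The vector $v_n$ is one of the listed spanning vectors of $s_n$, so
$d_n\le s_n\wedge(t_n\vee t_{n+1})$. The vector $e_n+e_{n+1}$ lies in
$s_n'$, because it is orthogonal to $v_n$ and the other spanning vectors
involve neither $e_n$ nor $e_{n+1}$. Modulo $\R(e_n+e_{n+1})$ we have
$2e_n\equiv v_n\equiv-2e_{n+1}$, so
\begin{equation}\label{eq:joins}
 t_n\vee s_n'=d_n\vee s_n'=t_{n+1}\vee s_n'.
\end{equation}
This proves~\eqref{eq:step}.

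Finally,
\[
 d_n=s_n\wedge(s_n'\vee t_n),\qquad t_{n+1}=t_n'\wedge(t_n\vee d_n).
\]
The first equation follows from~\eqref{eq:dual} and~\eqref{eq:joins}. The
second holds because $e_n,v_n$ span the same plane as $e_n,e_{n+1}$.
Since $a,t_0\in L$ by~\eqref{eq:start}, induction puts every $d_n$ and
$t_n$ in $L$.
\end{proof}

\section{Nonembedding}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The OML $L$ is countable because it is generated by $p,q,r$. It is infinite
because the $t_n$ are nonzero and pairwise orthogonal. If $f$ is a
homomorphism from $L$ to a $\sigma$-complete OML, then $\bigvee_n f(t_n)$
exists, so $f(t_0)=0$ by Lemma~\ref{lem:lines} and
Theorem~\ref{thm:obstruction}. As $t_0\ne0$, the map $f$ is not injective.
The last assertion follows because complete OMLs are $\sigma$-complete.
\end{proof}

\begin{remark}
The only infinite supremum used is that of the orthogonal sequence
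$f(t_n)$. The same proof therefore gives the local statement in the
introduction, and it applies unchanged if $\sigma$-completeness is
required only for pairwise orthogonal families.
\end{remark}

\section{Relation to earlier work}\label{sec:literature}
The theorem and the overall strategy are due to Higuchi~\cite{Higuchi},
whose proof is the only earlier one known to us. From that paper we take
the cofinite quotient of real subspace lattices, and the idea of a
countable family that starts at one end of the basis, stays orthogonal to
the other end, and has a supremum compatible with given generators. The
line spanned by the sum of the basis vectors, here $(p\vee q)'$, also has
its counterpart there. Up to signs, reindexing and end effects, our $p$ and
$q$ are Higuchi's graphs of the identity and of the shift.

What differs is the third generator and the obstruction. These changes
remove the following parts of the argument in~\cite{Higuchi}.
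\begin{itemize}
\item There the supremum is shown to commute with the whole image of the
lattice. This uses Sasaki adjunction, preservation of suprema, symmetry of
compatibility, and closure of commutants under the operations
(Lemmas~3.2--3.4). Here the contradiction occurs at the single join
$p\vee q$, and Lemma~\ref{lem:finite} suffices.
\item There the countable family is the orbit of a line under all words in
three Sasaki projections. It is controlled by computing the projection onto
a graph and by an induction on supports (Section~5.3). Here the family is
the sequence of coordinate lines, and the corresponding step is
$e_n\perp e_{2N}$.
\item There an end line and the sum line are obtained by evaluating nested
Sasaki terms (Lemma~5.1). Here each end line is a single
meet~\eqref{eq:start}, and the hyperplane is a single join.
\item There infinitude and the orthogonal form of $\sigma$-completeness are
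treated in separate lemmas (Lemmas~5.3 and~6.1). Here both are read off
from the orthogonality of the $t_n$.
\end{itemize}

We claim no novelty for Lemma~\ref{lem:finite} itself. The inequality
$c\le(c\wedge s)\vee s'$ is one way to say that $c$ commutes with $s$, and
the lemma is a small case of the distributivity theorem of
Foulis~\cite{Foulis} and Holland~\cite{Holland}; see
also~\cite{Kalmbach}. The direct proof above makes no use of that theorem.

Three generators are the fewest possible. The free OML on two generators
has $96$ elements (see~\cite[Section~1]{Harding}), so every two-generated
OML is finite and hence complete.

\section{Verification and provenance}
\paragraph{Dependencies.}
Sections~2--6 contain the entire proof. The references serve for
attribution and context, and none is a premise of
Theorem~\ref{thm:main}.

\paragraph{Status.}
This note was prepared by an AI system. It relies on no machine
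computation, and it has not been formalized or refereed.

\end{document}
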